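\documentclass{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}
\allowdisplaybreaks

\title{Universally Near Optimal Capped Index Policies for Dual-Sourcing and Lost-Sales Inventory Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an inventory system with i.i.d.\ demand that can order from a slow, cheap supplier and from a fast, expensive one. The capped dual-index policy is a three-parameter rule that performs very well in experiments, but its known guarantees are asymptotic or concern a robust version of the problem. We prove that, with suitable parameters, its long-run average cost is at most $4$ times the optimum, for every demand distribution with finite mean, every pair of lead times and all cost rates. For the lost-sales system with lead time $L-1$, where the rule becomes the capped base-stock policy, we prove the factor $2-1/L$. This improves the factor $7/3$ known for that policy and is below the factor $2$ of dual balancing at every lead time. In both cases the parameters come from a convex program in two variables, whose value also approximates the optimal cost.
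\end{abstract}

\section{Introduction}

Many firms buy the same product from two suppliers. A regular supplier is cheap but has a long lead time, and an expedited supplier delivers sooner at a premium. Operating such a system involves a basic tradeoff. Heavy use of the regular supplier commits the firm long before it sees the demand, which causes surpluses and backlogs. Heavy use of the expedited supplier avoids these but pays the premium on too many units.

This dual-sourcing problem has been studied for over sixty years. The optimal policy is simple when the lead times differ by one period~\cite{Fukuda}. Otherwise it depends on the whole vector of outstanding orders~\cite{Whittemore}. The problem also contains the classical lost-sales problem with a lead time~\cite{KarlinScarf,Sheopuri}. Both can be solved by dynamic programming, but the state space grows exponentially with the lead time~\cite{Zipkin}, and the resulting tables are hard to interpret or to implement.

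Attention has therefore turned to rules with a few parameters. The \emph{dual-index} policy~\cite{Veeraraghavan} keeps an order-up-to level for each supplier. Its lost-sales version, the base-stock policy, becomes optimal as the shortage penalty grows~\cite{Huh}. The \emph{tailored base-surge} policy~\cite{Allon} places the same regular order in every period and becomes optimal as the regular lead time grows~\cite{XG18}, as does its lost-sales version~\cite{Goldberg,XG16}. The \emph{capped dual-index} policy of Sun and Van Mieghem~\cite{Sun} contains both: it is the dual-index policy with an upper limit on each regular order. It is optimal in a robust formulation of the problem and close to optimal in experiments on the stochastic one. Its lost-sales version is the capped base-stock policy~\cite{Johansen,Xin21}.

How far from optimal can this rule be? For dual sourcing, Xin~\cite{Xin22} obtained an asymptotic factor of $1.79$ for a hybrid of simple policies, under continuous review and Poisson demand, when the lead-time and cost differences grow together. Tong and Xu~\cite{Tong} recently improved the guarantees in that regime. For lost sales, Hu~\cite{Hu} proved the factor $1.932$ for $(r,Q)$ policies under continuous review. With periodic review and general demand, the best guarantee we know for the capped base-stock policy is Xin's $7/3$~\cite{Xin26}, and the more elaborate dual-balancing policy achieves $2$~\cite{Levi}. We know of no bound for the capped dual-index policy that holds for all demand distributions and all parameters. The purpose of this paper is to supply one.

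Our main result is that a capped dual-index policy always costs at most four times the optimum. For lost sales with lead time $L-1$ we obtain more. Given any policy, some capped base-stock policy has at most $2-1/L$ times its mean inventory and, at the same time, at most $2-1/L$ times its lost sales.

The main step resembles an idea of Shaviv and \"Ozg\"ur~\cite{SO} from power control for energy harvesting transmitters. They used concavity to show that all-or-nothing energy arrivals are the worst among arrivals with a given mean. That case can be evaluated one epoch at a time, since each arrival refills the battery. In our problem the cap acts as an energy supply. We set it to the mean regular order plus a fixed fraction $1/L$ of a reserve. By convexity, the expedited volume can only grow if this steady extra supply is replaced by one that delivers either the whole reserve or nothing, and the latter system splits into epochs of length $L$.

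Our lower bounds use the conditional Jensen method of~\cite{XG16,XG18}, and we claim no novelty for the lost-sales bound. To our understanding, \cite{Xin26} starts from a bound of the same kind and takes the better of an uncapped policy and a policy capped at the mean order. The new elements here are the raised cap with its all-or-nothing analysis, and a lower bound for dual sourcing in terms of optimal stopping. The random walk inequalities that connect them go back to~\cite{DLT,ChoiKlass}, and we include their proofs.

\section{System Model}
\label{sec:model}

We write $x^+=\max\{x,0\}$. For a sequence $v$, let $v(i,j]=v_{i+1}+\dots+v_j$, and let $v(I)$ be the sum of $v$ over a set $I$.

The demands $D_1,D_2,\ldots$ are i.i.d.\ and non-negative with mean $\mu\in(0,\infty)$. The expedited and regular lead times are integers $0\le L_E<L_R$, and $L=L_R-L_E$. Each expedited unit costs a premium $c>0$. Each unit on hand costs $h>0$ per period, and each backlogged unit costs $b>0$ per period. We omit the regular purchase price. It adds the same constant to the cost of every stable policy, so including it only improves our ratios.

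We use the standard reduced form of the problem~\cite{Sheopuri,XG18}. At time $t$, after seeing $D_t$, the firm places an expedited order $e_t$ and a regular order $q_{t+L}$. Let $Y_t$ be the net inventory plus everything due within the expedited lead time, including $e_t$, minus the constant $(L_E+1)\mu$. Then
\begin{equation}\label{eq:dyn}
Y_t=Y_{t-1}+q_t+e_t-D_t,\qquad t=1,2,\ldots,
\end{equation}
where $Y_0$ and $q_1,\ldots,q_L\ge0$ are given. A policy is \emph{admissible} if $e_t$ and $q_{t+L}$ are non-negative real functions of $D_1,\ldots,D_t$ and of independent randomization.

Let $Z$ be distributed as $D(0,L_E+1]-(L_E+1)\mu$ and independent of everything else, so $\E Z=0$. The holding and backlog cost charged to the level $Y_t=y$ is
\begin{align}
G(y)&=\E\big[h(y-Z)^++b(Z-y)^+\big]\nonumber\\
&=(h+b)\,\E(y-Z)^+-by.\label{eq:G}
\end{align}
Note that $G(y)\ge\min\{h,b\}|y|$, and that for $a\ge0$,
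\begin{equation}\label{eq:lip}
G(y+a)\le G(y)+ha,\qquad G(y-a)\le G(y)+ba.
\end{equation}
The cost of a policy $\pi$ is
\[
J(\pi)=\limsup_{T\to\infty}\frac1T\sum_{t=1}^T\E\big[c\,e_t+G(Y_t)\big],
\]
and $\OPT$ is the infimum of $J(\pi)$ over admissible policies.

The \emph{lost-sales system} with lead time $L-1$ also obeys~\eqref{eq:dyn}. There $Y_t$ is the stock at the end of period $t$, $e_t$ is the lost demand and $c$ is the penalty per lost unit. In place of~\eqref{eq:G} we have $G(y)=hy$ for $y\ge0$ and $G(y)=\infty$ for $y<0$.

The \emph{capped dual-index policy} with levels $s_E\le s_R$ and cap $K\ge0$ is
\begin{align*}
e_t&=(s_E-Y_{t-1}-q_t+D_t)^+,\\
q_{t+L}&=\min\big\{K,\ (s_R-Y_t-q(t,t+L-1])^+\big\}.
\end{align*}
We allow $K=\infty$, and also $s_E=-\infty$, which means never expediting. In the lost-sales system $s_E=0$, and the rule is the \emph{capped base-stock policy}. When bounding the cost of these policies we may assume that
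\begin{equation}\label{eq:init}
Y_0\ge s_E,\quad Y_0+q(0,L]\le s_R,\quad q_1,\ldots,q_L\le K,
\end{equation}
as explained in Appendix~\ref{app:init}.

\section{Preliminary Discussion}
\label{sec:prelim}

Under a capped dual-index policy with finite $s_E$, the \emph{overshoot} $O_t=Y_t-s_E$ satisfies
\[
O_t=(O_{t-1}+q_t-D_t)^+,
\]
and $e_t$ is the demand that $O_{t-1}+q_t$ fails to cover. Thus $O_t$ behaves like a battery that is charged at rate at most $K$ and whose content, including the charge on its way, is at most $S=s_R-s_E$.

We describe its performance through a random walk. Fix a target expediting rate $\ell\in[0,\mu]$, let $r=\mu-\ell$, and define
\begin{gather*}
W_k=D(0,k]-kr,\qquad R_k=\max_{0\le j\le k}W_j,\\
M=\max_{0\le j\le L}(-W_j),\qquad f_k(z)=\E(R_k-z)^+.
\end{gather*}
In words, $f_k(z)$ is the expected shortage over $k$ periods when we start with $z$ units and receive $r$ units per period. Put
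\[
\lambda=\E W_L=L\ell,\qquad m=\E M.
\]
Reversing the order of $D_1,\ldots,D_L$ shows that $R_L-W_L$ is distributed as $M$. Hence
\begin{equation}\label{eq:f0}
f_L(0)=\lambda+m.
\end{equation}

For a level $s$ and two reserves $z_1,z_2\ge0$, let $\pi(s,z_1,z_2)$ be the capped dual-index policy with
\begin{equation}\label{eq:family}
s_E=s,\quad K=r+\frac{z_1}{L},\quad S=Lr+z_2+\frac{L-1}{L}z_1 .
\end{equation}

\begin{proposition}\label{prop:perf}
The policy $\pi(s,z_1,z_2)$ has the following properties.
\begin{enumerate}
\item[(i)] For $t\ge L$ we have $0\le O_t\le(1-1/L)z_1+N_t$, where
\[
\E N_t=z_2+f_L(z_2)-\lambda .
\]
If $z_2=0$, then $N_t$ is distributed as $M$.
\item[(ii)] The expediting rate $\ell'=\limsup_T\frac1T\E\,e(0,T]$ satisfies
\[
L\ell'\le f_L(z_1)+f_L(z_2).
\]
If $z_1=z_2=z$, then $L\ell'\le f_L(z)+f_{L-1}(z)$.
\end{enumerate}
\end{proposition}

The proof is in Sections~\ref{sub:over} and~\ref{sub:worst}. It remains to choose the parameters. We begin with lost sales, where the choice is simplest.

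\section{Lost Sales}
\label{sec:lost}

The orders that arrive in the next $L$ periods cannot react to the demands of those periods. Replacing these orders and the current stock by their means can therefore only reduce the expected shortage. This gives the following bound, which is proved in Appendix~\ref{app:lower}.

\begin{proposition}\label{prop:lowerLS}
Call $(z,\ell)\in[0,\infty)\times[0,\mu]$ feasible if
\begin{equation}\label{eq:feas}
f_k(z)\le k\ell\qquad\text{for }k=L-1\text{ and }k=L.
\end{equation}
In the lost-sales system, $\OPT\ge\Psi^\star$, where $\Psi^\star$ is the minimum of $hz+c\ell$ over feasible pairs.
\end{proposition}

The feasible set is closed and convex and contains $(0,\mu)$, so the minimum is attained.

\begin{theorem}\label{thm:LS}
Let $(z,\ell)$ be feasible. The capped base-stock policy with
\[
s_R=L(\mu-\ell)+\Big(2-\frac1L\Big)z,\qquad K=\mu-\ell+\frac zL
\]
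has long-run mean inventory at most $(2-1/L)z$ and loses at most $(2-1/L)\ell$ units per period. If $(z,\ell)$ attains $\Psi^\star$, its cost is at most $(2-1/L)\,\OPT$.
\end{theorem}
See Section~\ref{sub:LS} for the proof.

The factor is $1$, $3/2$ and $5/3$ for lead times $0$, $1$ and $2$. The proof of Proposition~\ref{prop:lowerLS} shows that the long-run mean inventory and loss rate of any policy form a feasible pair. So a capped base-stock policy matches any given policy within the factor $2-1/L$ in both measures at once, whatever the costs.

\section{Approximately Optimal Policy for General Dual-Sourcing Systems}
\label{sec:dual}

Two difficulties arise when backlogs are allowed. The optimal policy need not keep $Y_t$ above any fixed level, since it may prefer to wait for a regular order. Also, the cost depends on the distribution of $Y_t$ and not only on its mean. We therefore need a lower bound that controls this distribution.

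For $y\in\mathbb R$ and $\ell\in[0,\mu]$, define
\begin{equation}\label{eq:C}
C(v)=\sup_{\tau}\ \E(y-W_\tau-v)^+,\qquad v\in\mathbb R,
\end{equation}
where $\tau$ ranges over the stopping times of $W$ with values in $\{0,\ldots,L\}$. Let
\begin{equation}\label{eq:Phi}
g=(h+b)\,\E C(Z)-by,\qquad \Phi(y,\ell)=g+c\ell .
\end{equation}
A stopping rule is a function of the demands. For a fixed rule the expectation in~\eqref{eq:C} is convex in $(y,\ell,v)$, so $C$ and $\Phi$ are convex. Since $\Phi$ is also Lipschitz and $g\ge G(y)$ (take $\tau=0$), it attains its minimum $\Phi^\star$.

\begin{proposition}\label{prop:lowerDS}
In the dual-sourcing system, $\OPT\ge\Phi^\star$.
\end{proposition}
The proof is in Appendix~\ref{app:lower}. It shows that a policy with mean level $y$ and expediting rate $\ell$ has long-run average of $(Y_t-v)^+$ at least $C(v)$, for every $v$.

\paragraph*{The policy}
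Given $(y,\ell)$, put
\[
P=C(0),\qquad Q=P-y .
\]
Taking $\tau=0$ shows that $P\ge y^+$, so $P,Q\ge0$. These numbers play the roles of mean surplus and mean backlog. We select the parameters as follows.
\begin{enumerate}
\item[(a)] If $c\ge bL/4$, take $s_E=-\infty$, $s_R=y+Lr$, $K=\infty$.
\item[(b)] If $c<bL/4$ and $b<h$, take $\pi(y-m,0,0)$.
\item[(c)] If $c<bL/4$, $b\ge h$ and $\lambda\le P$, take $\pi(y,y^+,y^+)$.
\item[(d)] If $c<bL/4$, $b\ge h$ and $\lambda>P$, take $\pi(y,0,(y+m)^+)$.
\end{enumerate}

\subsection{Main Result}

\begin{theorem}\label{thm:DS}
Let the demands be i.i.d.\ with finite mean, and let the lead times and the costs $c,h,b>0$ be arbitrary. For every $(y,\ell)$, the capped dual-index policy $\pi$ selected above satisfies
\[
J(\pi)\le4\,\Phi(y,\ell).
\]
In particular, if $(y,\ell)$ minimizes $\Phi$, then $J(\pi)\le4\,\OPT$.
\end{theorem}

The proof is given in Section~\ref{sub:DS}. Together with the lower bounds, the two theorems also locate the optimal cost.

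\begin{corollary}
In the dual-sourcing system, $\Phi^\star\le\OPT\le4\Phi^\star$. In the lost-sales system, $\Psi^\star\le\OPT\le(2-1/L)\Psi^\star$.
\end{corollary}

Thus, up to a constant factor, the optimal cost is determined by two numbers, a mean inventory level and a mean expediting rate, and by a one-dimensional random walk over $L$ steps. Tracking the vector of outstanding orders, beyond its sum, can save only a constant factor.

\section{Upper Bounding the Cost Achieved by the Capped Policy}

We first prove the two parts of Proposition~\ref{prop:perf} and then derive the theorems from it. By~\eqref{eq:init} and the definition of the policy, for all $t\ge0$,
\begin{equation}\label{eq:inv}
q_{t+1}\le K,\quad e_{t+1}\le D_{t+1},\quad O_t+q(t,t+L]\le S.
\end{equation}

\subsection{The Overshoot: Proof of Proposition~\ref{prop:perf}(i)}
\label{sub:over}

Iterating the recursion for $O_t$ over $L$ periods shows that $O_t$ is the larger of
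\[
\max_{0\le k<L}\big(q(t-k,t]-D(t-k,t]\big)
\]
and $O_{t-L}+q(t-L,t]-D(t-L,t]$. Let $X_k=kr-D(t-k,t]$. By~\eqref{eq:family} and~\eqref{eq:inv}, we get $O_t\le(1-1/L)z_1+N_t$ with
\[
N_t=\max\Big\{\max_{0\le k<L}X_k,\ z_2+X_L\Big\}.
\]
For $z_2=0$ this is distributed as $M$. In general, the differences $X_k-X_L$, $0\le k<L$, are the successive partial sums of $D_i-r$ over the window $(t-L,t]$. As $z_2\ge0$, the variable $N_t$ is distributed as $\max\{R_L,z_2\}-W_L$. Its mean is $z_2+f_L(z_2)-\lambda$.\hfill\IEEEQED

\subsection{All-or-Nothing Supply Is the Worst Case: Proof of Proposition~\ref{prop:perf}(ii)}
\label{sub:worst}

For an interval $I$ of periods, let $I^\circ$ be $I$ without its first period. For a sequence $a=(a_t)$, which represents the supply in excess of $r$, define
\begin{equation}\label{eq:Lambda}
\Lambda_T(a)=\max_{\mathcal I}\sum_{I\in\mathcal I}\big[D(I)-r|I|-z_2-a(I^\circ)\big].
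\end{equation}
The maximum is over families $\mathcal I$, possibly empty, of disjoint intervals in $\{1,\ldots,T\}$, each with at least $L$ periods. Let $\bar a$ be the constant sequence $\bar a_t=z_1/L$.

\begin{lemma}\label{lem:path}
For every demand sequence,
\[
e(0,T]\le\Lambda_T(\bar a)+S+D(0,L].
\]
\end{lemma}
\begin{proof}
By~\eqref{eq:family}, the term of $I$ in $\Lambda_T(\bar a)$ equals
\begin{equation}\label{eq:term}
D(I)-S-(|I|-L)K .
\end{equation}
Suppose $e_t>0$ and $t\ge L$. Then $O_t=0$. Let $j$ be the last time in $\{1,\ldots,t-L\}$ with $O_j+q(j,j+L]=S$. The regular orders placed at times $j+1,\ldots,t-L$ all equal $K$, so
\[
O_j+q(j,t]=S+(t-j-L)K .
\]
By~\eqref{eq:dyn}, $e(j,t]$ then equals~\eqref{eq:term} with $I=(j,t]$. If there is no such time, take $j=0$. In that case $O_0+q(0,t]\ge(t-L)K$, so $e(0,t]$ exceeds~\eqref{eq:term} by at most $S$.

Apply this to the last $t\le T$ with $e_t>0$, and repeat with $j$ in place of $T$. The intervals obtained are disjoint. We stop when $j=0$, when no expedited order remains, or when the last one has $t<L$. In the last case $e(0,t]\le D(0,L]$ by~\eqref{eq:inv}.
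\end{proof}

Next we replace the steady supply by an all-or-nothing one. Let $\phi$ be uniform on $\{1,\ldots,L\}$ and independent of the demands. Put $\hat a_t=z_1$ if $t\equiv\phi\pmod L$, and $\hat a_t=0$ otherwise. Each $\hat a_t$ is a Bernoulli variable on $\{0,z_1\}$ with mean $\bar a_t$. As a maximum of affine functions, $\Lambda_T$ is convex in $a$. Therefore
\begin{equation}\label{eq:worst}
\E\Lambda_T(\bar a)\le\E\Lambda_T(\hat a).
\end{equation}

To evaluate the right side, fix $\phi$ and divide time into \emph{epochs} of $L$ periods, each starting at a time $t\equiv\phi\pmod L$. At most $T/L+2$ epochs meet $\{1,\ldots,T\}$. We complete the first of them with independent demands at times $t\le0$.

Cut each $I\in\mathcal I$ at the epoch boundaries. Since $|I|\ge L$, the first piece of $I$ is a final segment of an epoch, and we charge $z_2$ to it. Each later piece is an initial segment of an epoch. The starting times of the later pieces are exactly the times $t\in I^\circ$ with $t\equiv\phi\pmod L$, so we charge $z_1$ to each. The term of $I$ in $\Lambda_T(\hat a)$ is then the sum over its pieces $I'$ of $D(I')-r|I'|$ minus the charge.

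The intervals are disjoint, so an epoch contains at most one first piece and at most one later piece. Its total contribution is thus at most
\[
(R^{\mathrm{in}}-z_1)^++(R^{\mathrm{fin}}-z_2)^+,
\]
where $R^{\mathrm{in}}$ and $R^{\mathrm{fin}}$ are the largest sums of $D_t-r$ over initial and final segments of the epoch, the empty segment included. Both are distributed as $R_L$. Hence
\begin{equation}\label{eq:epochs}
\E\Lambda_T(\hat a)\le\Big(\frac TL+2\Big)\big(f_L(z_1)+f_L(z_2)\big).
\end{equation}
Lemma~\ref{lem:path}, \eqref{eq:worst} and~\eqref{eq:epochs} give the first claim.

Now let $z_1=z_2=z$. If a first piece fills a whole epoch, then no other piece meets that epoch, and we may count it as an initial segment. The remaining final segments have at most $L-1$ periods. We can therefore replace $f_L(z_2)$ by $f_{L-1}(z)$ in~\eqref{eq:epochs}.\hfill\IEEEQED

\subsection{Lost Sales: Proof of Theorem~\ref{thm:LS}}
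\label{sub:LS}

The policy is $\pi(0,z,z)$, and its inventory is $O_t$. By Proposition~\ref{prop:perf} and~\eqref{eq:feas}, for $t\ge L$,
\begin{align*}
\E O_t&\le(1-1/L)z+z+f_L(z)-L\ell\le(2-1/L)z,\\
L\ell'&\le f_L(z)+f_{L-1}(z)\le(2L-1)\ell .
\end{align*}
Its cost is thus at most $(2-1/L)(hz+c\ell)$, and Proposition~\ref{prop:lowerLS} completes the proof.\hfill\IEEEQED

\subsection{Dual Sourcing: Proof of Theorem~\ref{thm:DS}}
\label{sub:DS}

Proposition~\ref{prop:perf} involves the extremes of the walk, while the lower bound involves only its stopped values. The next lemma, proved in Appendix~\ref{app:max}, relates the two.

\begin{lemma}\label{lem:max}
For all $v\in\mathbb R$ and $z\ge0$:
\begin{enumerate}
\item[(i)] $\E(y+M-m-v)^+\le C(v)$;
\item[(ii)] $m\le2(P+Q)$;
\item[(iii)] $f_L(z)\le\E(W_L+m-z)^+$;
\item[(iv)] $f_L(z)\le2\,\E(W_L-z)^+$.
\end{enumerate}
\end{lemma}

We collect some consequences of the definition of $g$. Suppose $\xi$ is integrable and $\E(\xi-v)^+\le C(v)$ for all $v$. Then~\eqref{eq:G} and~\eqref{eq:Phi} give $\E G(\xi)\le g+b(y-\E\xi)$. This applies to $\xi=y$ and $\xi=y-W_L$, by taking $\tau=0$ and $\tau=L$ in~\eqref{eq:C}. It applies to $\xi=y+M-m$ by Lemma~\ref{lem:max}(i). Hence
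\begin{align}
G(y)&\le g,\label{eq:g1}\\
\E G(y-W_L)&\le g+b\lambda,\label{eq:g2}\\
\E G(y+M-m)&\le g.\label{eq:g3}
\end{align}
Since $C$ is convex and $\E Z=0$,
\begin{equation}\label{eq:g4}
g\ge(h+b)P-by=hP+bQ .
\end{equation}
Finally, taking $\tau=L$ and $v=0$ in~\eqref{eq:C},
\begin{equation}\label{eq:g5}
\E(W_L-y)^+=\E(y-W_L)^++\lambda-y\le\lambda+Q .
\end{equation}
We now treat the four cases in turn.

\emph{Case (a).} Nothing is expedited, and $Y_t=s_R-D(t-L,t]$ for $t>L$. This is distributed as $y-W_L$. By~\eqref{eq:g2} and $bL\le4c$,
\[
J(\pi)\le g+bL\ell\le g+4c\ell .
\]

\emph{Case (b).} Here $Y_t=y-m+O_t$ with $0\le O_t\le N_t$, and $N_t$ is distributed as $M$. By~\eqref{eq:lip} and~\eqref{eq:g3},
\[
\E G(Y_t)\le\E G(y-m+N_t)+b\,\E N_t\le g+bm .
\]
Proposition~\ref{prop:perf}(ii) and~\eqref{eq:f0} give $L\ell'\le2(\lambda+m)$. Therefore
\begin{align*}
J(\pi)&\le g+bm+2c\ell+\frac{2c}{L}m\\
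&\overset{\text{(i)}}{\le}g+2c\ell+\frac32bm\\
&\overset{\text{(ii)}}{\le}g+2c\ell+3b(P+Q)\\
&\overset{\text{(iii)}}{\le}4g+2c\ell,
\end{align*}
where (i) uses $c<bL/4$; (ii) is Lemma~\ref{lem:max}(ii); and (iii) follows from $b<h$ and~\eqref{eq:g4}.

\emph{Cases (c) and (d).} We claim that in both cases, for $t\ge L$,
\begin{equation}\label{eq:claim}
\E O_t\le3P+2Q,\qquad L\ell'\le4\lambda+4Q .
\end{equation}

In case (c), $z_1=z_2=y^+\le P$. Lemma~\ref{lem:max}(iv) and~\eqref{eq:g5} give $f_L(y^+)\le2(\lambda+Q)$. By Proposition~\ref{prop:perf}, $L\ell'\le4(\lambda+Q)$ and
\[
\E O_t\le2P+2(\lambda+Q)-\lambda\le3P+2Q,
\]
where the last step uses $\lambda\le P$.

In case (d), $z_1=0$ and $z_2=(y+m)^+$. Lemma~\ref{lem:max}(iii) and~\eqref{eq:g5} give $f_L(z_2)\le\lambda+Q$. By Proposition~\ref{prop:perf}, \eqref{eq:f0} and Lemma~\ref{lem:max}(ii),
\begin{align*}
\E O_t&\le z_2+Q=\max\{P+m,\,Q\}\le3P+2Q,\\
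L\ell'&\le(\lambda+m)+(\lambda+Q)\le2\lambda+2P+3Q .
\end{align*}
Since $P<\lambda$, this proves~\eqref{eq:claim}.

In both cases $Y_t=y+O_t$, so
\begin{align*}
J(\pi)&\overset{\text{(i)}}{\le}G(y)+h(3P+2Q)+4c\ell+\frac{4c}{L}Q\\
&\overset{\text{(ii)}}{\le}g+3(hP+bQ)+4c\ell\\
&\overset{\text{(iii)}}{\le}4g+4c\ell,
\end{align*}
where (i) is by~\eqref{eq:lip} and~\eqref{eq:claim}; (ii) uses~\eqref{eq:g1}, $h\le b$ and $4c/L<b$; and (iii) is by~\eqref{eq:g4}.

Thus $J(\pi)\le4\Phi(y,\ell)$ in every case. The last assertion of the theorem follows from Proposition~\ref{prop:lowerDS}.\hfill\IEEEQED

\section{Conclusion}

We showed that the capped dual-index policy is within a factor $4$ of optimal in every dual-sourcing system with i.i.d.\ demand of finite mean, and that the capped base-stock policy is within a factor $2-1/L$ in every such lost-sales system. Both results rest on one estimate, obtained by comparing the steady supply that the cap allows with an all-or-nothing supply of the same mean.

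We do not claim that the constants are tight. The experiments in~\cite{Sun,Xin21} suggest much smaller ratios, and our bounds do not imply the sharper ones known for special continuous-review models~\cite{Xin22,Tong,Hu}. It would be interesting to find the exact worst cases, and to know whether capped index policies keep a constant guarantee with arbitrarily many suppliers.

\appendices

\section{Lower Bounds on the Optimal Cost}
\label{app:lower}

Fix an admissible policy $\pi$ with $J(\pi)<\infty$. For a process $(v_t)$ and $\delta\in(0,1)$, write
\[
\langle v_t\rangle_\delta=(1-\delta)\sum_{t\ge1}\delta^{t-1}\,\E v_t .
\]
The costs are non-negative, so the standard comparison of Abel and Ces\`aro means gives
\begin{equation}\label{eq:abel}
\limsup_{\delta\uparrow1}\ \langle c\,e_t+G(Y_t)\rangle_\delta\le J(\pi).
\end{equation}
It follows that $\langle e_t\rangle_\delta$ and $\langle|Y_t|\rangle_\delta$ stay bounded as $\delta\uparrow1$. By~\eqref{eq:dyn}, so does $\langle q_t\rangle_\delta$. Whenever $\langle|v_t|\rangle_\delta$ stays bounded, shifting the time index by a fixed amount changes $\langle v_t\rangle_\delta$ by $o(1)$.

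Choose a sequence $\delta\uparrow1$ along which $\langle Y_t\rangle_\delta$, $\langle e_t\rangle_\delta$ and $\langle q_t\rangle_\delta$ converge, and call the limits $y$, $\ell$ and $r$. All limits below are taken along this sequence. Averaging~\eqref{eq:dyn} gives $r+\ell=\mu$, so $\ell\in[0,\mu]$.

\begin{proof}[Proof of Proposition~\ref{prop:lowerLS}]
Here $Y_t\ge0$ for all $t\ge1$. For $0\le j\le k\le L$, equation~\eqref{eq:dyn} then gives
\[
e(t,t+k]\ge e(t,t+j]\ge D(t,t+j]-Y_t-q(t,t+j].
\]
The variables $Y_t,q_{t+1},\ldots,q_{t+k}$ are chosen by time $t$, so they are independent of $D_{t+1},\ldots,D_{t+k}$. The function
\[
F(u,x_1,\ldots,x_k)=\E\max_{0\le j\le k}\big(D(0,j]-u-x(0,j]\big)^+
\]
is convex and Lipschitz. By Jensen's inequality,
\[
\langle e(t,t+k]\rangle_\delta\ge F\big(\langle Y_t\rangle_\delta,\langle q_{t+1}\rangle_\delta,\ldots,\langle q_{t+k}\rangle_\delta\big).
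\]
In the limit, $k\ell\ge F(y,r,\ldots,r)=f_k(y)$. So $(y,\ell)$ is feasible, and~\eqref{eq:abel} gives $J(\pi)\ge hy+c\ell\ge\Psi^\star$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lowerDS}]
Fix $v$ and a stopping time $\tau\le L$. For each $t$, put $n=t+L$ and build the walk $W$ from the demands read \emph{backwards} from time $n$:
\[
W_k=D(n-k,n]-kr,\qquad k=0,\ldots,L .
\]
Let $A_k=\{\tau=k,\ y-W_k>v\}$. These events are disjoint, and $A_k$ depends only on $D_{n-k+1},\ldots,D_n$. Expedited orders are non-negative, so
\[
Y_n\ge Y_{n-k}+q(n-k,n]-kr-W_k .
\]
Both $Y_{n-k}$ and $q(n-k,n]$ are determined by time $n-k$, because $k\le L$. They are therefore independent of $A_k$, and
\begin{align*}
\E(Y_n-v)^+&\ge\sum_{k=0}^L\Pr(A_k)\big(\E Y_{n-k}+\E q(n-k,n]-kr\big)\\*
&\quad-\sum_{k=0}^L\E[W_k+v;A_k].
\end{align*}
Neither $\Pr(A_k)$ nor the last sum depends on $t$. After averaging over $t$, each bracket in the first sum tends to $y$, so the right side tends to $\E(y-W_\tau-v)^+$. Taking the supremum over $\tau$,
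\[
\liminf\ \langle(Y_t-v)^+\rangle_\delta\ge C(v)\qquad\text{for every }v .
\]
By~\eqref{eq:G} and Fatou's lemma applied to the law of $Z$,
\[
\liminf\ \langle G(Y_t)\rangle_\delta\ge(h+b)\,\E C(Z)-by=g .
\]
With~\eqref{eq:abel}, this gives $J(\pi)\ge\Phi(y,\ell)\ge\Phi^\star$.
\end{proof}

\section{The Initial State Does Not Affect the Bounds}
\label{app:init}

Run a capped dual-index policy from any initial state, and let $\nu$ be the first time $t\ge L$ with $Y_t+q(t,t+L]\le s_R$. At times $t\ge2$ we have $e_t\le D_t$, so this position can rise only through a regular order, which never takes it above $s_R$. While it exceeds $s_R$, no regular order is placed. Once the pipeline is empty, the position equals $Y_t$ and moves to $\max\{Y_t-D_{t+1},s_E\}$ in the next period.

Since $\mu>0$, it follows that $\E\nu<\infty$. The expected cost up to time $\nu$ is finite as well: the level $Y_t$ is bounded for $2L\le t<\nu$, and the total demand has finite mean by Wald's identity. The state at time $\nu$ satisfies~\eqref{eq:init}, and the later demands are i.i.d.\ and independent of it. Our estimates are uniform over states satisfying~\eqref{eq:init}, so they bound $J(\pi)$ from every initial state.

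\section{Maximal Inequalities: Proof of Lemma~\ref{lem:max}}
\label{app:max}

Parts (i) and (iii) are finite-horizon forms of the threshold argument of Darling, Liggett and Taylor~\cite{DLT}. Part (ii) uses a median threshold, as in~\cite{SamuelCahn}. Part (iv) is an inequality of Choi and Klass~\cite{ChoiKlass}, stated here for a walk with non-negative drift.

For $u\in\mathbb R$, let $A_u=\{M\ge u\}$. Let $\tau_u$ be the first $k$ with $-W_k\ge u$, and put $\tau_u=L$ if there is no such $k\le L$.

\emph{Part (i).} On $A_u$, the maximum $M$ equals $-W_{\tau_u}$ plus the maximum of an independent walk with at most $L$ steps. The conditional mean of the latter is at most $m$. Hence, with $u=m+v-y$,
\begin{align*}
\E(M-u)^+&=\E[M-u;A_u]\\
&\le\E[m-u-W_{\tau_u};A_u]\\
&=\E[y-W_{\tau_u}-v;A_u]\le C(v).
\end{align*}

\emph{Part (ii).} Let $w=m-y$. Part (i) with $v=0$ gives $\E(M-w)^+\le P$. Therefore
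\[
\E|M-w|=2\,\E(M-w)^+-y\le P+Q .
\]
Let $u$ be a median of $M$, so that $\Pr(A_u)\ge1/2$. Then
\[
P\ge\E(y-W_{\tau_u})^+\ge\tfrac12(y+u)^+,
\]
which gives $u\le2P-y=P+Q$. A median minimizes the mean absolute deviation, so
\[
m\le u+\E|M-u|\le u+\E|M-w|\le2(P+Q).
\]

For the remaining parts, let
\[
H_k=\max_{k\le i\le L}(W_i-W_L),\qquad k=0,\ldots,L .
\]
This sequence is non-negative and non-increasing. The variable $H_k$ depends only on $D_{k+1},\ldots,D_L$, and $\E H_k\le m$ by time reversal.

\emph{Part (iii).} Let $B_k$ be the event that $W$ first exceeds $z$ at step $k$. On $B_k$ we have $R_L=W_L+H_k$, and $H_k$ is independent of $B_k$. Hence
\begin{align*}
f_L(z)&=\sum_{k=1}^L\E[W_L+H_k-z;B_k]\\
&\le\sum_{k=1}^L\E[W_L+m-z;B_k]\le\E(W_L+m-z)^+ .
\end{align*}

\emph{Part (iv).} For $k=1,\ldots,L$, let $\chi_k$ be the indicator of the event $\{R_{k-1}>z+H_k\}$. It is non-decreasing in $k$, and $\chi_1=0$ because $z\ge0$. Let $j$ be the last index with $\chi_j=0$. Since $\chi_k$ does not depend on $D_k$,
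\begin{equation}\label{eq:twosided}
\E[W_L-W_j]=\sum_{k=1}^L\E[\chi_k(D_k-r)]=\ell\sum_{k=1}^L\E\chi_k\ge0 .
\end{equation}
We have $R_L=\max\{R_{j-1},W_L+H_j\}$ and $R_{j-1}\le z+H_j$. Thus
\begin{equation}\label{eq:step1}
(R_L-z)^+\le H_j+(W_L-z)^+ .
\end{equation}
We claim that
\begin{equation}\label{eq:step2}
H_j\le W_j-W_L+(W_L-z)^+ .
\end{equation}
This is clear if $H_j=W_j-W_L$. Otherwise $j<L$ and $H_j=H_{j+1}$. Then $\chi_{j+1}=1$ and $\chi_j=0$ give
\[
R_j>z+H_j\ge R_{j-1}.
\]
So $R_j=W_j$ and $H_j<W_j-z$, which implies~\eqref{eq:step2}. Substituting~\eqref{eq:step2} in~\eqref{eq:step1}, taking expectations and using~\eqref{eq:twosided}, we obtain $f_L(z)\le2\,\E(W_L-z)^+$.\hfill\IEEEQED

\end{document}
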